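# Gravitational Wave Capture of Black Holes with Arbitrary Masses and Spins beyond the Parabolic Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Two unbound black holes form a binary if a single passage removes their orbital energy. We derive the critical impact parameter for this capture in closed form, as a post-Newtonian (PN) series in $v_\infty^{2/7}$, for any mass ratio and any spin directions. The series is complete through 2.5PN order, and through 3PN order except for the term quadratic in the spins. It requires the spin-orbit tail of a parabolic encounter, which we evaluate exactly. The parabolic approximation is not assumed, and we show that it underestimates the critical impact parameter by a fraction proportional to $v_\infty^{10/7}$. For unequal masses the leading spin dependence is through $\chi^{(+)}_{\rm eff}-\frac{93}{506}(\delta m/M)\chi^{(-)}_{\rm eff}$. With no adjustable parameter, the series reproduces the published numerical relativity fits for equal masses, both without spin and for the spin splitting, to about 0.6% of the impact parameter.

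## 1. Introduction

Some of the black hole (BH) binaries observed through gravitational waves (GWs) may be assembled in dense stellar systems. One channel is GW capture, in which the radiation from a close passage binds two BHs. The quadrupole formula on a Newtonian parabola gives a critical impact parameter $b_{\rm crit}\propto v_\infty^{-9/7}$, where $v_\infty$ is the relative velocity at infinity (Quinlan & Shapiro 1989).

Bae et al. (2017) studied capture with numerical relativity (NR) for unequal masses. Bae, Lee & Kang (2020, hereafter BLK) added spins for equal masses. They found that the radiated energy is governed by the effective spin, and they fitted $b_{\rm crit}$ for three spin configurations. They replaced the marginally captured hyperbolic orbit by an initially parabolic one, and left two questions open: the effect of unequal masses, and the error of that replacement. Later simulations have located the threshold in selected strong encounters (e.g., Albanesi et al. 2024).

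Several parts of the analytic problem are known. Without spin, the energy radiated along a conservative parabolic orbit is known through 3PN order (Cho, Dandapat & Gopakumar 2022; Cho 2022). Leading spin effects were treated by Gergely, Perjés & Vasúth (1998), Gergely & Keresztes (2003), Flanagan & Hinderer (2007) and, for capture, Vasúth (2014). For aligned spins, the instantaneous losses are known to next-to-leading order (Cho, Kälin & Porto 2022; Bini & Di Russo 2026). The spin-orbit tail enters at 3PN order. It has been obtained as a small-eccentricity series with an approximate resummation (Henry & Khalil 2023; Castillo et al. 2026), but to our knowledge not exactly for the parabolic orbits that control capture.

In this study we compute that tail exactly. We combine it with radiation reaction, horizon absorption and the other spin terms to obtain the capture threshold for general masses and spins. This answers both questions of BLK in the PN regime.

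Section 2 gives the assumptions and the published inputs. Section 3 derives the energy loss and the critical impact parameter. Section 4 compares the result with NR and discusses its consequences. The Appendices contain the tail integral and consistency tests.

## 2. Assumptions and Analytic Setup

We set $G=c=M=m_1+m_2=1$, $\nu=m_1m_2$ and $\delta=m_1-m_2$. The incoming energy and orbital angular momentum per reduced mass are $\varepsilon=v_\infty^2/2$ and $j=bv_\infty$, up to relative corrections $O(v_\infty^2)$. A term of relative order $j^{-n}$ is of $(n/2)$PN order. All expansions are meant in the usual formal PN sense.

From the incoming dimensionless spins we form
$$\mathbf a=m_1\boldsymbol\chi_1+m_2\boldsymbol\chi_2,\qquad \mathbf d=m_1\boldsymbol\chi_1-m_2\boldsymbol\chi_2 .$$
The subscripts $\ell$, $\parallel$ and $\perp$ denote components along the orbital angular momentum, along the incoming velocity, and along the remaining direction. We also write
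$$a=a_\ell,\qquad \sigma=\nu(\chi_{1\ell}+\chi_{2\ell})=\tfrac12(a-\delta\,d_\ell).$$
In the notation of BLK, $a=\chi^{(+)}_{\rm eff}$ and $d_\ell=-\chi^{(-)}_{\rm eff}$. By reflection in the orbital plane, terms linear in the spins contain only $a$ and $\sigma$.

Let $W$ be the radiated energy and $\Delta m_i$ the changes of the BH masses. The recoil energy is of second order in the losses, so capture is marginal when
$$\nu\varepsilon=W+\Delta m_1+\Delta m_2\equiv\frac{\pi\nu^2}{j^7}\sum_n\frac{E_n}{j^n}.\tag{1}$$
At threshold $\varepsilon j^2=O(j^{-5})$. Through order $j^{-6}$, therefore, $\varepsilon\neq0$ matters only in the leading term. The contributions are:

- the non-spinning loss on a conservative parabola, at $n=0$ and $2\le n\le6$;
- instantaneous spin-orbit terms at $n=3,5$, and the spin-orbit tail at $n=6$;
- terms quadratic in spin at $n=4,6$;
- radiation reaction and horizon absorption at $n=5$, with their next corrections at $n=7$.

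Flux terms odd in $\dot r$ integrate to zero on a conservative orbit.

We use harmonic coordinates, the covariant spin condition and spins of constant magnitude. Put $u=1/r$, $V=r\dot\phi$, $h=rV$ and $v^2=\dot r^2+V^2$. With 1PN and spin-orbit terms, the relative acceleration is (Faye, Blanchet & Buonanno 2006; Bohé et al. 2013)
$$\begin{aligned}
\mathcal A_r&=-u^2\left[1+(1+3\nu)v^2-(4-\tfrac\nu2)\dot r^2-(4+2\nu)u\right]+u^3V(2a+\sigma+N),\\
\mathcal A_\phi&=(4-2\nu)u^2\dot rV+u^3\dot r(2\sigma-2a+T),\\
N&=a\left[5\nu v^2-(6+\tfrac92\nu)\dot r^2-(8+5\nu)u\right]+\sigma\left[(3+\tfrac92\nu)\dot r^2-(4+4\nu)u\right],\\
T&=a\left[(\nu-6)V^2-2\nu\dot r^2+(4+4\nu)u\right]+\sigma\left[3V^2+3\nu\dot r^2+(2\nu-4)u\right].
\end{aligned}\tag{2}$$
The corresponding instantaneous flux is (Arun et al. 2008; Henry & Khalil 2023, Eq. 3.3)
$$\mathcal F=\tfrac{32}5\nu^2u^4\left[V^2+\tfrac1{12}\dot r^2+f_2+\dot\phi\,(f_3+f_5)\right],\tag{3}$$
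where
$$\begin{aligned}
f_2={}&(\tfrac{785}{336}-\tfrac{71}{28}\nu)v^4+(\tfrac{58}7\nu-\tfrac{1487}{168})v^2\dot r^2+(\tfrac{687}{112}-\tfrac{155}{28}\nu)\dot r^4\\
&+\tfrac{10\nu-170}{21}uv^2+(\tfrac{367}{42}-\tfrac5{14}\nu)u\dot r^2+\tfrac{1-4\nu}{21}u^2,\\
f_3={}&-a(u+\tfrac{37}{12}V^2+\tfrac56\dot r^2)+\sigma(\tfrac43u-\tfrac12V^2+\tfrac32\dot r^2),\\
f_5={}&a\big[(\tfrac{1081}{84}+\tfrac{38}{21}\nu)u^2+(\tfrac{741}{56}+\tfrac{13}4\nu)uV^2+(\tfrac{388}{21}-5\nu)u\dot r^2\\
&\quad+(\tfrac{85}{21}-\tfrac{145}{84}\nu)\dot r^4+(\tfrac{55}6\nu-\tfrac{2225}{336})V^4+(\tfrac{85}{168}+\tfrac{157}{84}\nu)\dot r^2V^2\big]\\
&+\sigma\big[(\tfrac{43}{42}\nu-\tfrac{29}2)u^2+\tfrac{113-55\nu}6uV^2+(\tfrac{187}{14}\nu-\tfrac{1261}{42})u\dot r^2\\
&\quad+\tfrac{20\nu-51}7\dot r^4+(\tfrac{45}{14}\nu-\tfrac98)V^4+(\tfrac{85}7-\tfrac{283}{14}\nu)\dot r^2V^2\big].
\end{aligned}$$

The non-spinning coefficients are taken from Eq. (37) of Cho (2022):
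$$\begin{aligned}
E_0&=\tfrac{170}3,\qquad E_2=\tfrac{13447}{20}-\tfrac{1127}3\nu,\qquad E_3^{\rm NS}=\tfrac{169984}{45\sqrt3},\\
E_4^{\rm NS}&=\tfrac{5839651}{1008}-\tfrac{258051}{40}\nu+\tfrac{5481}4\nu^2,\qquad E_5^{\rm NS}=3\Lambda-\tfrac{3781632+3092480\nu}{63\sqrt3},\\
E_6^{\rm NS}&=\tfrac{161249}{15}\ln(2\sqrt3j)+\tfrac{10549}3\pi^2+\tfrac{16880186749}{241920}\\
&\quad+(\tfrac{208813}{160}\pi^2-\tfrac{3972009943}{30240})\nu+\tfrac{1157409}{32}\nu^2-\tfrac{29645}8\nu^3 .
\end{aligned}\tag{4}$$
We have rewritten $E_5^{\rm NS}$ with the constant
$$\Lambda=11088\,{\rm Ti}_2(\sqrt3)+\frac{7949344\,\pi}{3645}+\frac{732016}{525\sqrt3}\simeq23412.7,\tag{5}$$
where ${\rm Ti}_2(z)=\int_0^z t^{-1}\arctan t\,dt$ and ${\rm Ti}_2(\sqrt3)=\frac56{\rm Cl}_2(\frac\pi3)+\frac\pi6\ln3$.

## 3. Results

### 3.1. Instantaneous Radiation with BH Spins

The terms in this subsection are parabolic limits of effects studied in the papers cited above. We derive them to have them in terms of the incoming data.

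On the zero-energy orbit define
$$u=\frac{2y}{j^2},\qquad h=j(1+\eta),\qquad \dot r^2=\frac{4y}{j^2}(1-y+q),\qquad \frac{\mathcal F}{u^2}=\frac{128\nu^2}{15j^6}\,G,$$
with $\eta=\sum\eta_nj^{-n}$, and likewise for $q$ and $G$. If $y_p$ is the pericenter, then
$$W=\frac{256\nu^2}{15j^7}\int_0^{y_p}\frac{G\,dy}{\sqrt{y(1-y+q)}}=\frac{256\pi\nu^2}{15j^7}\sum_{k\ge0}\mathcal C_k[Gq^k].\tag{6}$$
Here $\mathcal C_k$ is linear, with $\mathcal C_k[y^m]=\binom mk c_m$ and $c_m=4^{-m}\binom{2m}m$. To obtain the second equality, write the integral as a contour integral around its cut, expand in $q$, and integrate the $k$th term by parts $k$ times. Then use $\int_0^1y^{m-1/2}(1-y)^{-1/2}dy=\pi c_m$ and $(m-\frac12)c_{m-1}=mc_m$.

We integrate $\dot h=r\mathcal A_\phi$ and $v\dot v=\dot r\mathcal A_r+V\mathcal A_\phi$ with respect to $u$, starting from $h=j$ and $v=0$ at $u=0$. This gives
$$\begin{aligned}
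\eta_2&=(4\nu-8)y,\qquad q_2=(5\nu-10)y+(16-6\nu)y^2,\\
\eta_3&=4(a-\sigma)y,\qquad q_3=(4\sigma-8a)y^2,\\
\eta_5&=a[(8\nu-24)y^2+(16-8\nu)y^3]+\sigma(1-\nu)(24y^2-8y^3),\\
q_5&=a[(144-28\nu)y^3-(32+8\nu)y^4]+\sigma[(16\nu-72)y^3+(16+8\nu)y^4].
\end{aligned}\tag{7}$$
Substitution in Eq. (3) gives $G_0=y^3+11y^4$ and
$$\begin{aligned}
7G_2&=(111\nu-86)y^4+(1626\nu-3848)y^5+(2061-1860\nu)y^6,\\
G_3&=a(24y^5-108y^6)+\sigma(12y^5-96y^6),\\
7G_5&=a[(3540\nu-764)y^6+(39860-28096\nu)y^7+(7488\nu-4140)y^8]\\
&\quad+\sigma[(3360\nu-15280)y^6+(55248-29624\nu)y^7+(35328\nu-27624)y^8].
\end{aligned}$$
The sum in Eq. (6) is $\mathcal C_0[G_3]+\mathcal C_1[G_0q_3]$ at third order. At fifth order it is $\mathcal C_0[G_5]+\mathcal C_1[G_0q_5+G_2q_3+G_3q_2]+2\mathcal C_2[G_0q_2q_3]$. Hence
$$E_3^{\rm SO}=-\tfrac{21}5(599a-186\sigma),\tag{8}$$
$$E_5^{\rm SO}=-\left(\tfrac{64400523}{1120}-\tfrac{264803}{10}\nu\right)a+\left(\tfrac{2415435}{112}-\tfrac{38038}5\nu\right)\sigma.\tag{9}$$

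At leading quadratic order, the spins of Kerr BHs act in two ways (Kidder 1995; Poisson 1998). They add the potential $u^3g$, with $g=\frac12[3(\mathbf n\cdot\mathbf a)^2-|\mathbf a|^2]$ and $\mathbf n=\mathbf x/r$. They also add the current quadrupole $\frac32\nu x^{\langle i}d^{j\rangle}$. The BHs' own mass quadrupoles are constant at this order.

The pericenter of the Newtonian parabola lies along the incoming velocity. Measuring $\phi$ from it, the even part of $g$ is $g_0+g_2\cos2\phi$, with
$$g_0=\tfrac14(a_\parallel^2+a_\perp^2-2a_\ell^2),\qquad g_2=\tfrac34(a_\parallel^2-a_\perp^2).$$
The $\sin2\phi$ part exerts no net torque and changes sign under time reversal combined with $\phi\to-\phi$, so it does not change $W$. The force normal to the plane contributes only at second order.

Using $\cos\phi=2y-1$, the torque and energy equations give
$$\eta_4=g_2(8y^2-\tfrac{32}3y^3),\qquad q_4=-4g_0y^2-g_2(4y^2-16y^3+\tfrac{32}3y^4).$$
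The extra force changes the quadrupole flux by $\frac8{15}\nu^2u^6[6\dot r^2g-17\dot rVg'-6V^2(12g-g'')]$, where primes denote $d/d\phi$. The current quadrupole radiates $\frac2{15}\nu^2[3|\mathbf x^{(3)}|^2|\mathbf d|^2+(\mathbf x^{(3)}\!\cdot\mathbf d)^2]$. Together these give
$$\begin{aligned}
G_4^{\rm SS}={}&g_0(20y^5-312y^6)+g_2(20y^5-936y^6+\tfrac{14464}3y^7-4352y^8)\\
&+(6|\mathbf d|^2+d_\parallel^2+d_\perp^2)(2y^5-\tfrac32y^6)+(d_\parallel^2-d_\perp^2)(2y^5-\tfrac{53}2y^6+60y^7-36y^8).
\end{aligned}$$
Equation (6) then yields
$$E_4^{\rm SS}=\tfrac{5544}5a_\ell^2-\tfrac{10109}{10}a_\parallel^2-\tfrac{979}{10}a_\perp^2+\tfrac{63}4d_\ell^2+\tfrac{595}{32}d_\parallel^2+\tfrac{581}{32}d_\perp^2.\tag{10}$$

### 3.2. Spin-Orbit Tail

The leading tail adds $2\pi M\omega$ times the energy spectrum of each multipole (Blanchet & Schäfer 1993). At the order needed, spin enters only through the two quadrupoles (Kidder 1995; Blanchet, Buonanno & Faye 2006):
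$$I_{ij}=\nu\left[x^{\langle i}x^{j\rangle}+\tfrac83\sigma x^{\langle i}(\mathbf v\times\boldsymbol\ell)^{j\rangle}-\tfrac43\sigma v^{\langle i}(\mathbf x\times\boldsymbol\ell)^{j\rangle}\right],\qquad J_{ij}=\nu(\tfrac32d_\ell-j\,\delta)\,x^{\langle i}\ell^{j\rangle}.$$
With $z=re^{i\phi}$, the flux from $I_{ij}$ is $\frac{\nu^2}5[\frac12|Q^{(3)}|^2+\frac16(R^{(3)})^2]$, where $Q=z^2-\frac{2i}3\sigma\,d(z^2)/dt$ and $R=r^2+{\rm const}$. The flux from $J_{ij}$ is $\frac{16}{45}J^{(3)}_{ij}J^{(3)}_{ij}$.

We choose a parameter $w$ that keeps Barker's equation in its Newtonian form. Let $\kappa=(4a-2\sigma)/j^3$ and $y=(1-2\kappa)/[1+(1-\kappa)w^2]$. The terms $\eta_3$ and $q_3$ then give
$$t=\tfrac{j^3}2(1+\tfrac32\kappa)\,\tau,\qquad \tau=w+\tfrac13w^3,\qquad r=\tfrac{j^2}2(1+\kappa)(1+w^2+\kappa),$$
$$\phi=2\left(1-\frac{4a-\sigma}{j^3}\right)\arctan w-\frac{4a}{j^3}\frac w{1+w^2}.$$
Put $\zeta=iw$, $L=2i\arctan w$ and $Q_0=(1+\zeta)^4$. With lengths in units of $j^2(1+\kappa)/2$,
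$$\begin{aligned}
Q&=Q_0+j^{-3}\left[8a(1+\zeta)^3-\frac{4\sigma Q_0}{1-\zeta^2}-\frac{4i\sigma}3\frac{dQ_0}{d\tau}-2(4a-\sigma)LQ_0\right],\\
R&=(1-\zeta^2)^2+j^{-3}(8a-4\sigma)(1-\zeta^2).
\end{aligned}$$

For $s\ne0$ define the oscillatory integrals $\hat f=\int fe^{-is\tau}d\tau$ and $\mathcal M[f]=\int fe^{-is\tau}dw$. Integration by parts gives
$$\hat f=\mathcal M[(1-\zeta^2)f]=s^{-1}\mathcal M[df/d\zeta].\tag{11}$$
This reduces every polynomial to $A=\mathcal M[1]$ and $B=\mathcal M[\zeta]$, which are even and odd in $s$ respectively. For $s>0$ they are $\frac2{\sqrt3}K_{1/3}(\frac{2s}3)$ and $\frac2{\sqrt3}K_{2/3}(\frac{2s}3)$, the functions familiar from the Newtonian spectrum (Berry & Gair 2010).

At Newtonian order,
$$\hat Q_0=\frac{16(A+B)}s-\frac{4A}{s^2},\qquad \hat R_0=-\frac{4A}{s^2},\qquad \hat z_0=\frac{2(A+B)}s.$$
The coefficients of $j^{-3}$ are
$$\hat Q_3=\frac{48a(A+B)}s+\sigma\left[\frac{32A+24B}{3s}-\frac{32}3(A+B)\right]-2(4a-\sigma)\widehat{LQ_0},\qquad \hat R_3=(8\sigma-16a)\frac Bs.$$

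By Parseval's theorem, the instantaneous loss ($k=0$) and its tail ($k=1$) are
$$W^{(k)}=\frac{2\nu^2(4\pi)^k}{5\pi j^{7+3k}}\int_0^\infty s^{6+k}\left(P_0+j^{-3}P_3\right)ds,\tag{12}$$
where
$$\begin{aligned}
P_0={}&\frac{128(A^2+B^2)}{s^2}-\frac{64AB}{s^3}+\frac{32A^2}{3s^4},\\
P_3={}&-(7+3k)(2a-\sigma)P_0+a\left[\frac{768(A^2+B^2)}{s^2}-\frac{512AB}{3s^3}\right]\\
&+\frac\sigma3\left[\frac{640A^2+384B^2}{s^2}-\frac{1024AB}s-\frac{128AB}{s^3}\right]\\
&-\frac{128}3(a-2\sigma)\frac{A^2+B^2}{s^2}-2(4a-\sigma)P_L .
\end{aligned}$$
The first term of $P_3$ comes from the rescaled units of length and time. The two brackets come from the even part of $\hat Q_0\hat Q_3+\frac13\hat R_0\hat R_3$, and the next term comes from $J_{ij}$. Finally, $P_L$ is the even part of $\hat Q_0\widehat{LQ_0}$. It describes the precession of the pericenter.

Write $[F]_n=\int_0^\infty s^nF\,ds$. We use the standard integral
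$$\int_0^\infty t^nK_\alpha K_\beta\,dt=\frac{2^{n-2}}{n!}\prod_{\pm,\pm}\Gamma\left(\frac{n+1\pm\alpha\pm\beta}2\right).$$
In units of $\pi/\sqrt3$ it gives
$$[A^2]_{1,3,5}=1,\tfrac43,\tfrac{28}3;\qquad [B^2]_{1,3,5}=2,\tfrac53,\tfrac{32}3;\qquad [AB]_{2,4,6}=1,\tfrac{10}3,\tfrac{112}3.\tag{13}$$
For $k=1$, the terms of $P_3$ other than $P_L$ therefore integrate to $(-33280a+\frac{47360}3\sigma)\pi/\sqrt3$. Appendix A shows that $[P_L]_7=5\pi\Lambda/16$. The spin-orbit tail is thus
$$\boxed{E_6^{\rm SO}=-(4a-\sigma)\Lambda-\frac{53248}{\sqrt3}\,a+\frac{75776}{3\sqrt3}\,\sigma\simeq-124394\,a+37996\,\sigma .}\tag{14}$$

### 3.3. Radiation Reaction and Horizon Absorption

The marginal orbit starts with $\varepsilon>0$, and it loses energy and angular momentum during the passage. We treat this by time reversal, an idea used for scattering by Bini & Damour (2012) and Bini, Damour & Geralico (2023). Here the argument must also hold where the outgoing energy vanishes.

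It suffices to add to the Newtonian acceleration the reaction term
$$\tfrac85\lambda\nu u^3\left[(3v^2+\tfrac{17}3u)\dot r\,\mathbf n-(v^2+3u)\mathbf v\right],$$
where $\lambda=1$ counts its order. The 2.5PN instantaneous flux also carries a factor $\lambda$. It is odd in $\dot r$ and is $u^4$ times a polynomial (Arun et al. 2008). With $\phi$ as the independent variable,
$$\frac{du}{d\phi}=-\frac{\dot r}h,\qquad \frac{d\dot r}{d\phi}=hu+\frac{\mathcal A_r}{hu^2},\qquad \frac{dh}{d\phi}=-\frac85\lambda\nu u(v^2+3u),\qquad \frac{dW}{d\phi}=\frac{\mathcal F}{hu^2}.\tag{15}$$

All right-hand sides are analytic at $u=0$. We may therefore continue each end of the orbit to the nearby point with $\dot r=0$ and $u\le0$. The crossing is transversal, because $d\dot r/d\phi\simeq-1/h$ there. On the added arcs $u$ and $v^2$ are $O(\varepsilon)$, so $W$, $\varepsilon$ and $h$ change by at most $O(\varepsilon^{5/2})$, which is negligible. Between these two points, $W$ is an analytic function of $\lambda$ and of the initial values $I=(\varepsilon,j)$, including at $\varepsilon=0$.

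Reversing $(\phi,\dot r,\lambda)$ maps solutions to solutions, exchanges the ends and preserves the total loss. Hence $W(I,\lambda)=W(I+\Delta I,-\lambda)$, where $\Delta I=O(\lambda)$ is the change during the passage. Expanding this identity gives
$$W(I,\lambda)=W_0(I+\tfrac12\Delta I)+O(\lambda^2),\qquad W_0=\frac{2\pi\nu^2}{15j^7}\left(425+732\varepsilon j^2+148\varepsilon^2j^4\right).$$
Here $W_0$ is the Keplerian loss per revolution (Peters 1964). At leading order $\Delta\varepsilon=-170\pi\nu/(3j^7)$, and Eq. (15) gives $\Delta j=-24\pi\nu/j^4$. Thus
$$W=\frac{170\pi\nu^2}{3j^7}\left[1+\frac{176\pi\nu}{5j^5}+\frac{732}{425}\varepsilon j^2\right].\tag{16}$$
At threshold the last term equals $488\pi\nu/(5j^5)$, so
$$E_5^{\rm RR}=\tfrac{170}3\cdot\tfrac{664}5\pi\nu=\tfrac{22576}3\pi\nu.\tag{17}$$

For any spin direction, the leading rate of mass change is (Poisson 2004; Goldberger, Li & Rothstein 2021)
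$$\dot m_i=-\tfrac85\nu^2m_i^3u^6\dot\phi\,\chi_{i\ell}\left[1+3|\boldsymbol\chi_i|^2-\tfrac{15}4(\boldsymbol\chi_i\cdot\mathbf n)^2\right].$$
On the parabola $\int u^6d\phi=231\pi/(8j^{12})$, and the mean of $\cos2\phi$ with this weight is $15/28$. Therefore
$$E_5^{\rm H}=-\tfrac{231}5\sum_im_i^3\chi_{i\ell}\left[1+3|\boldsymbol\chi_i|^2-\tfrac{15}{224}(43\chi_{i\parallel}^2+13\chi_{i\perp}^2)\right].\tag{18}$$

### 3.4. Critical Impact Parameters for Capture

The coefficients in Eq. (1) are now
$$E_3=E_3^{\rm NS}+E_3^{\rm SO},\qquad E_4=E_4^{\rm NS}+E_4^{\rm SS},$$
$$E_5=E_5^{\rm NS}+E_5^{\rm SO}+E_5^{\rm RR}+E_5^{\rm H},\qquad E_6=E_6^{\rm NS}+E_6^{\rm SO}+O(\chi^2).$$
Define
$$e_n=\frac{3E_n}{170},\qquad x=\left(\frac{3v_\infty^2}{340\pi\nu}\right)^{1/7},\qquad b_0=\frac1{xv_\infty},$$
so that $b_0$ is the Quinlan–Shapiro value. Equation (1) becomes $(jx)^7=1+\sum_{n\ge2}e_nj^{-n}$, and $b_{\rm crit}/b_0=jx$. Solving by iteration gives our main result:
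$$\boxed{\begin{aligned}
\frac{b_{\rm crit}}{b_0}={}&1+\frac{e_2}7x^2+\frac{e_3}7x^3+\left(\frac{e_4}7-\frac{5e_2^2}{49}\right)x^4+\left(\frac{e_5}7-\frac{11e_2e_3}{49}\right)x^5\\
&+\left(\frac{e_6}7-\frac{12e_2e_4+6e_3^2}{49}+\frac{38e_2^3}{343}\right)x^6+O(\chi^2x^6)+O(x^7).
\end{aligned}}\tag{19}$$
In $e_6$, $\ln j$ is to be replaced by $-\ln x$. For equal masses $\sigma=a/2$, and to the same accuracy
$$\begin{aligned}
\frac{b_{\rm crit}}{b_0}\simeq{}&1+1.458x^2+(5.498-5.358a)x^3+\left(0.123+\tfrac3{1190}E_4^{\rm SS}\right)x^4\\
&-\left(1.45+17.54a-\tfrac3{1190}E_5^{\rm H}\right)x^5-(27.10\ln x+23.78-87.78a)x^6 .
\end{aligned}\tag{20}$$

The parabolic approximation of BLK evolves an orbit that starts with $\varepsilon=0$. It keeps the second term in the bracket of Eq. (16) but omits the third. Its result $b_{\rm par}$ is therefore too small:
$$\frac{b_{\rm crit}}{b_{\rm par}}=1+\frac{488\pi\nu}{35}x^5+O(x^7).\tag{21}$$
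The leading error does not depend on the spins. Its sign agrees with the numerical test of Bae et al. (2017).

## 4. Discussions

BLK fitted their equal-mass simulations by $b/b_0=1+\alpha v_\infty^\beta$, with a stated error of about 0.3%. They found $(\alpha,\beta)=(1.03,0.69)$ without spin, $(1.61,0.73)$ for anti-aligned spins of magnitude 0.9, and $(0.46,0.56)$ for aligned ones.

The table compares these fits with $b_{\rm par}$, which is Eq. (20) with $10.95x^5$ subtracted. The splitting is half the difference between the anti-aligned and aligned values of $b/b_0$. It is odd in the spins, so our expression for it is complete through 3PN order.

| $v_\infty$ | No spin, series | No spin, fit | Splitting, series | Splitting, fit |
|---|---|---|---|---|
| 0.025 | 1.082 | 1.081 | 0.030 | 0.025 |
| 0.05 | 1.130 | 1.130 | 0.053 | 0.047 |
| 0.1 | 1.207 | 1.210 | 0.089 | 0.087 |

At low velocity the first correction scales as $v_\infty^{4/7}$ and is independent of spin, while the splitting scales as $v_\infty^{6/7}$. A single power law cannot describe both. At 150 km s$^{-1}$, Eq. (20) gives $b_{\rm crit}/b_0=1.0054$ for aligned spins and $1.0075$ for anti-aligned spins. The extrapolated fits give 1.0065 and 1.0063, in the opposite order.

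For unequal masses, Eq. (8) can be written as
$$E_3^{\rm SO}=-\frac{10626}5\left(\chi^{(+)}_{\rm eff}-\frac{93}{506}\,\delta\,\chi^{(-)}_{\rm eff}\right).$$
The weight $93/506\simeq0.184$ measures how far unequal masses break the degeneracy found by BLK. The corresponding weights are 0.23–0.24 in Eq. (9) and 0.180 in Eq. (14). For equal masses the degeneracy is first broken by Eq. (10).

The cross section needs one more step. For fixed spin vectors, $\boldsymbol\ell$ rotates with the azimuth $\vartheta$ of the impact parameter, so the capture region is not a centered disk. Taking all $b<b_{\rm crit}$ to be captured, as usual, its area is $\Sigma=\frac12\oint b_{\rm crit}^2\,d\vartheta$. The spin-orbit and horizon terms change sign under $\vartheta\to\vartheta+\pi$ and cancel at first order. Averaging Eq. (10) gives
$$\frac{\Sigma}{\Sigma_{\chi=0}}=1+\frac3{595}\left[\frac{10109}{20}(|\mathbf a|^2-3a_\parallel^2)+\frac{35}{64}(31|\mathbf d|^2+3d_\parallel^2)\right]x^4+O(x^6).\tag{22}$$
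For isotropic encounters the correction reduces to $\frac3{34}|\mathbf d|^2x^4$. In slow encounters, then, spin mainly selects which pairs are captured and has little effect on their number.

If direct merger occurs for $j<j_{\rm m}$, the direct-merger fraction of BLK becomes $j_{\rm m}^2x^2(b_0/b_{\rm crit})^2$. Its leading factor is their $v_\infty^{4/7}$ law. The value of $j_{\rm m}$ is a strong-field quantity and must still come from NR.

Two limitations remain. First, Eq. (19) is a low-velocity expansion and does not describe zoom-whirl orbits. Second, we have not evaluated the part of $E_6$ quadratic in the spins. For aligned spins it is the zero-energy coefficient of $j^{-13}$ in the instantaneous loss $\Delta E_{\rm ell}/(M\pi\nu^2)$ of Cho, Kälin & Porto (2022, Sec. 5.4). Adding it to $E_6$ completes Eq. (19) at 3PN order in that case. For misaligned spins it remains to be computed.

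## Appendix A. The Precession Integral

Define $C=\mathcal M[1/(1-\zeta^2)]$, $D=\mathcal M[\zeta/(1-\zeta^2)]$, $A_L=\mathcal M[L]$ and $B_L=\mathcal M[\zeta L]$. The functions $C$ and $B_L$ are even in $s$, and $D$ and $A_L$ are odd. Equation (11), with $dL/d\zeta=2/(1-\zeta^2)$, gives
$$\widehat{LQ_0}=\frac{16(A_L+B_L+C+D-A)-8B}s-\frac{4A_L+24C+8D}{s^2}.$$
Put $X_n=[AC+BD]_n$, $Y_n=[AD+BC]_n$ and $Z_n=[AB_L+BA_L]_n$. Then
$$[P_L]_7=256(Z_5+X_5)-[256A^2+128B^2]_5-[128AA_L+384BC+192AD-32AB]_4+96[AC]_3.\tag{A1}$$

Since $i\tau=\frac23\zeta+\frac13\zeta(1-\zeta^2)$, Eq. (11) also gives
$$\frac d{ds}\mathcal M[f]=-\frac23\mathcal M[\zeta f]-\frac1{3s}\mathcal M\left[\frac{d(\zeta f)}{d\zeta}\right].$$
With primes now denoting $d/ds$, the six functions obey
$$\begin{aligned}
3A'&=-2B-A/s,& 3B'&=-2A-2B/s,\\
3C'&=-2D-B,& 3D'&=-2C+A,\\
3A_L'&=-2B_L-(A_L+2D)/s,& 3B_L'&=-2A_L-2(B_L-C-A)/s.
\end{aligned}$$
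We differentiate their products, multiply by $s^n$ and integrate by parts. All six functions decay exponentially at infinity. As $s\to0$, $A$ and $A_L$ are $O(s^{-1/3})$, $B$ and $B_L$ are $O(s^{-2/3})$, and $C$ and $D$ are bounded. No boundary terms arise for the indices used below, and
$$\begin{aligned}
(3n-1)[AC]_{n-1}&=2Y_n+[AB]_n,&(3n-2)[BD]_{n-1}&=2Y_n-[AB]_n,\\
(3n-1)[AD]_{n-1}&=2X_n-[A^2]_n,&(3n-2)[BC]_{n-1}&=2X_n+[B^2]_n,\\
(3n-2)[AA_L]_{n-1}&=2Z_n+2[AD]_{n-1},&(3n-4)[BB_L]_{n-1}&=2Z_n-2[BC+AB]_{n-1},
\end{aligned}$$
$$3(n-1)Z_{n-1}=4[AA_L+BB_L]_n-2[AC-BD+A^2]_{n-1}.\tag{A2}$$

Two starting values are needed. Set $w=2\sinh\theta$, so that $\tau=\frac23\sinh3\theta$. The function
$$w+i\sqrt3\sqrt{w^2+4}=4i\cosh(\theta-i\pi/6)$$
is even about the branch point $\theta=i\pi/6$. It is therefore analytic in the upper half of the $\tau$ plane, and its transform vanishes for $s<0$. It follows that ${\rm sgn}(s)A$ is the transform of $i\sqrt3\,d\sqrt{w^2+4}/d\tau$. For $f=\zeta/(1-\zeta^2)$ or $f=L$, Parseval's theorem then gives
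$$\int_0^\infty A\,\mathcal M[f]\,ds=-i\sqrt3\,\pi\int_{-\infty}^\infty\frac{f\,w\,dw}{(1+w^2)\sqrt{w^2+4}}.$$
The first integral is rational in $\tanh\theta$ and gives
$$[AD]_0=\frac{4\pi^2}9-\frac\pi{\sqrt3}.$$
In the second we integrate by parts and put $w=\tan\psi$:
$$[AA_L]_0=4\pi\int_0^{\pi/2}{\rm arcsinh}(\sqrt3\cos\psi)\,d\psi=4\pi\,{\rm Ti}_2(\sqrt3).$$
The last equality holds because the derivative of $\int_0^{\pi/2}{\rm arcsinh}(z\cos\psi)\,d\psi$ with respect to $z$ is $z^{-1}\arctan z$.

Equations (13) and (A2) now determine the required moments in succession. The table lists their coefficients.

| Moment | $\pi\,{\rm Ti}_2(\sqrt3)$ | $\pi^2$ | $\pi/\sqrt3$ |
|---|---|---|---|
| $[AC]_1$ | 0 | 16/81 | 0 |
| $[BD]_1$ | 0 | 20/81 | −1/2 |
| $[AD]_2$ | 0 | 56/243 | −13/30 |
| $[BC]_2$ | 0 | 64/243 | −1/15 |
| $[AC]_3$ | 0 | 320/729 | −4/21 |
| $[BD]_3$ | 0 | 352/729 | −92/105 |
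| $[AD]_4$ | 0 | 22880/19683 | −43/21 |
| $[BC]_4$ | 0 | 24640/19683 | −2/3 |
| $X_5$ | 0 | 160160/19683 | −29/3 |
| $Z_1$ | 2 | −4/9 | 1 |
| $Z_3$ | 35/16 | −301/648 | 233/80 |
| $Z_5$ | 15015/1024 | −30572971/10077696 | 2678681/107520 |

With $[AA_L]_4=\frac2{13}(Z_5+[AD]_4)$, Eq. (A1) becomes
$$[P_L]_7=3465\pi\,{\rm Ti}_2(\sqrt3)+\frac{496834\pi^2}{729}+\frac{45751\pi}{105\sqrt3}=\frac{5\pi}{16}\Lambda .$$

## Appendix B. Consistency Tests

The orbit (7) gives the pericenter advance factor $\sum_k\mathcal C_k[(1+\eta)q^k]$. Its spin part is
$$-\frac{4a-\sigma}{j^3}-\frac{(84-\frac{21}2\nu)(a-\sigma)+(\frac{105}2-9\nu)\sigma}{j^5},$$
which is the known gauge-invariant value at zero energy (Tessmer, Hartung & Schäfer 2013). Equation (6) also reproduces $E_0$ and $E_2$, and the term $P_0$ in Eq. (12) reproduces $E_0$ and $E_3^{\rm NS}$.

The spin-orbit spectrum can be tested by setting $k=0$ in Eq. (12). The terms of $P_3$ other than $P_L$ then contribute $-455a+266\sigma$ to $E_3$. The precession term is elementary in the time domain and contributes $-\frac{2576}5(4a-\sigma)$. Their sum is Eq. (8), which was obtained by a different method.

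The constant $\Lambda$ can be tested with the non-spinning 1PN orbit and quadrupole (Cho 2022, Eqs. 29 and 3a). There the rescaled units multiply the tail by $1-10(1-\nu)/j^2$, and the coefficients of $j^{-2}$ are
$$\hat Q_2=\tfrac{32}{21}(1-3\nu)(A+B)+\frac{(32\nu-\frac{296}3)A+\frac17(216\nu-688)B}s+6\widehat{LQ_0},\qquad \hat R_2=\frac{(208-8\nu)B}{7s}.$$
The resulting 1PN mass-quadrupole tail coefficient is
$$3\Lambda+\frac1{\sqrt3}\left(\frac{2818048}{63}\nu-\frac{1753088}{21}\right).$$
This agrees term by term with Eq. (33) of Cho (2022), which was obtained by direct integration over the orbit.
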